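\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\tw}{\mathit{tw}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Reading tree decompositions off regular resolution refutations of Tseitin-formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree decompositions from regular resolution refutations}
\institute{}

\maketitle

\begin{abstract}
A theorem of de Colnet and Mengel states that, on connected graphs~$G$ of
bounded degree, unsatisfiable Tseitin-formulas need regular resolution
refutations of length $2^{\Omega(\tw(G))}/|V(G)|$. Its known proofs translate
the refutation into a circuit for a satisfiable formula and then bound the size
of that circuit. We give a short and self-contained proof that works on the
refutation itself. We unfold a refutation of length $S$ into a decision tree and
prune this tree with one coin toss per edge of $G$. What is left supports a tree
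decomposition, and a union bound shows that for some outcome of the coins its
width is at most $2\log_2 S+1$. Hence $S\ge 2^{(\tw(G)-1)/2}$ for every
connected graph, whatever its degree.
\end{abstract}

\section{Introduction}

Regular resolution is the fragment of resolution in which no variable is
resolved twice along a path of the proof. Lower bounds for it go back to
Tseitin~\cite{Tseitin68}, whose hard instances are contradictory systems of
parity constraints, one for each vertex of a graph. These Tseitin-formulas have
since become a standard benchmark in proof complexity, see
e.g.~\cite{Urquhart87,BeameBI12}, and one would like to tell from the graph alone
how hard the formula is.

For regular resolution and graphs of bounded degree, the answer is given by
treewidth. Alekhnovich and Razborov~\cite{AlekhnovichR11} constructed refutations
of length $2^{O(\tw(G))}|V(G)|^{O(1)}$, and de Colnet and
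Mengel~\cite{deColnetM21} proved a lower bound of
$2^{\Omega(\tw(G)/\Delta)}|V(G)|^{-1}$ for connected graphs of maximum
degree~$\Delta$. Thus, in bounded degree, polynomial length is equivalent to
logarithmic treewidth. The purpose of this paper is to give an elementary proof
of the lower bound, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph and let $T(G,c)$ be an unsatisfiable
Tseitin-formula. Every regular resolution refutation of $T(G,c)$ has length at
least $2^{(\tw(G)-1)/2}$.
\end{theorem}

The earlier proofs of bounds of this kind take a detour through
\emph{satisfiable} formulas. Itsykson, Riazanov, Sagunov and
Smirnov~\cite{ItsyksonRSS19} analysed the structure of minimal read-once
branching programs that find a violated constraint, converted them into programs
computing a satisfiable Tseitin-formula, and obtained the bound
$2^{\Omega(\tw(G)/\log|V(G)|)}$. De Colnet and Mengel start from the same
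structure theory but convert into circuits in decomposable negation normal form
(DNNF). They bound the size of these circuits using a rectangle cover game, an
analysis of vertex splittings and a reduction to $3$-connected graphs. Itsykson,
Riazanov and Smirnov~\cite{ItsyksonRS22} then reached $2^{\Omega(\tw(G))}$ for
all connected graphs, again by way of DNNF. So the asymptotic content of
Theorem~\ref{thm:main} is known. Our contribution is the proof, which needs none
of these tools. Its only ingredients are the number of solutions of a
Tseitin-formula, a union bound and the definition of treewidth.

The proof has two steps. In the first, we read the refutation from the empty
clause towards the axioms, as a procedure that queries edges in search of a
violated vertex. If the queried edge lies on a cycle of unqueried edges, we keep
only one answer, chosen at random. Otherwise we keep every answer that is
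compatible with a single violated vertex. This gives a random tree, in which a
clause carrying $r$ independent bits of information appears with probability at
most $2^{-r}$. So for a refutation of length $S$, some outcome contains no clause
with more than $\log_2 S$ bits. In the second step, we turn this tree into a tree
decomposition. Regularity forces each clause to record the whole boundary of the
region still being searched, so these boundaries are small and can serve as bags.

Several of the ideas have a history. The view of a refutation as a search
procedure is classical~\cite{LovaszNNW95}, and the union bound is bottleneck
counting in the sense of Haken~\cite{Haken85}. Random paths in regular
refutations are used in~\cite{AtseriasBRLNR18} and, for Tseitin-formulas with
random answers on non-bridges, by Beame, Beck and Impagliazzo~\cite{BeameBI12}.
Our Lemma~\ref{lem:memory} is a light version of the well-structuredness
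of~\cite{ItsyksonRSS19}, where treewidth is also related to component counts
under edge deletion. Keeping one answer at a non-bridge and both sides of a
bridge mirrors the $\lor$- and $\land$-gates of the circuit
in~\cite{deColnetM21}. The new point is that, when such a tree is sampled
directly in the refutation, it already is the decomposition we are looking for.

\section{Preliminaries}

\paragraph*{Graphs.}
Graphs are finite and simple, and logarithms are in base $2$. We write $E(v)$ for
the set of edges at a vertex $v$, $\kappa(G)$ for the number of connected
components of $G$, and $G-D$ for the graph obtained by deleting the edge set~$D$.
A \emph{bridge} is an edge that lies on no cycle. For connected $G$, the
\emph{rank} of $D\subseteq E(G)$ is
\[
  r(D):=|D|+1-\kappa(G-D).
\]
We have $r(\emptyset)=0$. Adding an edge $e$ to $D$ leaves the rank unchanged if
$e$ is a bridge of $G-D$, and increases it by one otherwise. In particular, $r$
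is monotone.

A \emph{tree decomposition} of $G$ is a tree whose nodes carry sets of vertices,
called \emph{bags}, such that the two ends of each edge share a bag and the bags
containing any given vertex form a non-empty subtree. Its width is the largest
bag size minus one, and $\tw(G)$ is the smallest width of a tree decomposition.
Let $G^\circ$ be the subgraph formed by the non-bridge edges of $G$ and their
ends. The treewidth of a graph is the maximum over its blocks, and every block
with more than two vertices lies in $G^\circ$. Therefore
\begin{equation}\label{eq:bridges}
  \tw(G)\le\max\{1,\tw(G^\circ)\}.
\end{equation}

\paragraph*{Tseitin-Formulas.}
Given \emph{charges} $c:V(G)\to\{0,1\}$, the formula $T(G,c)$ has a variable
$x_e$ for each edge $e$ and a constraint
$\chi_v:\sum_{e\in E(v)}x_e=c(v) \pmod 2$ for each vertex $v$. The constraint
$\chi_v$ is written in CNF with one clause per violating assignment, so each of
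its clauses contains the variables of all edges in $E(v)$. We identify edges with
their variables. The following fact is standard, see~\cite{Urquhart87,GlinskihI17}.

\begin{proposition}\label{prop:count}
$T(G,c)$ is satisfiable exactly when each component of $G$ has even total charge.
In that case it has $2^{|E(G)|-|V(G)|+\kappa(G)}$ models.
\end{proposition}
\begin{proof}
Components share no variables, so let $G$ be connected. Adding up all constraints
shows that the total charge must be even. If it is, fix a rooted spanning tree and
assign the $|E(G)|-|V(G)|+1$ other edges arbitrarily. Working from the leaves up,
the constraint of each non-root vertex determines the edge to its parent. The
constraint of the root is the sum of the others, so it holds as well. \qed
\end{proof}

\paragraph*{Regular Resolution.}
We regard a resolution refutation as a directed acyclic graph of clauses, whose
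\emph{length} is its number of nodes. Each node is either an \emph{axiom}, that
is, a clause of the formula, or a clause $C_0\lor C_1$ with arcs to two
\emph{premises} $C_0\lor x$ and $C_1\lor\overline{x}$. The variable $x$ is then
the \emph{pivot} of the node. One node is the empty clause. The refutation is
\emph{regular} if the pivots along every directed path are distinct.

\section{Random Trees in Regular Refutations}

From now on we fix a connected graph $G=(V,E)$, an unsatisfiable formula $T(G,c)$
and a regular refutation of it of length $S$. In this section we associate a
region of $G$ with each path of the refutation, and then select a tree of paths
whose regions all have a boundary of small rank.

\subsection{Assignments that Violate a Single Vertex}

Let $A_v$ be the set of total assignments that violate $\chi_v$ and no other
constraint. These are the models of $T(G,c+1_v)$, where $c+1_v$ is $c$ with the
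charge of $v$ flipped. So $|A_v|=2^{|E|-|V|+1}$ by Proposition~\ref{prop:count}.
For a partial assignment $\alpha$, let $p_v(\alpha)$ be the fraction of the
assignments in $A_v$ that extend $\alpha$, and let
\[
  U(\alpha):=\{v\in V\mid p_v(\alpha)>0\}.
\]
Extending $\alpha$ can only shrink $U(\alpha)$.

\begin{lemma}\label{lem:critical}
Let $\alpha$ be an assignment to $D\subseteq E$ and let $v\in U(\alpha)$.
\begin{enumerate}
\item[(a)] $U(\alpha)$ is the vertex set of the component of $G-D$ that contains $v$.
\item[(b)] $p_v(\alpha)=2^{-r(D)}$.
\item[(c)] Let $\alpha_0,\alpha_1$ be the two extensions of $\alpha$ to one more
edge $e$. If $e$ is a bridge of $G-D$, then $v$ is in exactly one of
$U(\alpha_0)$ and $U(\alpha_1)$. Otherwise it is in both.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting $\alpha$ into $T(G,c)$ gives a Tseitin-formula $T(G-D,c')$. For any
vertex~$u$, the extensions of $\alpha$ in $A_u$ correspond to the models of
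$T(G-D,c'+1_u)$. By Proposition~\ref{prop:count}, such models exist exactly when
the component of $u$ is the only one of odd total charge under $c'$. This
proves~(a). For $u=v$ there are $2^{|E|-|D|-|V|+\kappa(G-D)}$ models, and
dividing by $|A_v|$ gives~(b). Finally,
$p_v(\alpha_0)+p_v(\alpha_1)=2^{-r(D)}$, and by~(b) each non-zero term on the
left equals $2^{-r(D\cup\{e\})}$. So there is one such term if $e$ leaves the
rank unchanged, and there are two otherwise. \qed
\end{proof}

\subsection{What a Clause Remembers}

By a \emph{path} we mean a directed path of the refutation that starts at the
empty clause. A step from a clause with pivot $x_e$ to one of its premises
\emph{queries} $e$, and gives $x_e$ the value that falsifies its literal in that
premise. By regularity, no edge is queried twice. So a path $P$ defines an
assignment $\alpha_P$ to the set $D_P$ of its queried edges. By induction on the
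length of $P$, this assignment makes every literal of the last clause $C$ of $P$
false. In other words, $\alpha_P$ extends the assignment $\alpha_C$ that is
defined on the set $D_C$ of edges occurring in $C$ and falsifies $C$.

The \emph{region} of $P$ is $U_P:=U(\alpha_P)$, and $P$ is \emph{live} if
$U_P\neq\emptyset$. The \emph{boundary} $Q_P$ is the set of edges of $D_P$ with
at least one end in $U_P$. An assignment in $A_v$ falsifies no axioms except
clauses of $\chi_v$. Hence:
\begin{equation}\label{eq:axiom}
  \text{if $P$ ends in an axiom $C$ and $v\in U_P$, then }
  E(v)\subseteq D_C\subseteq D_P.
\end{equation}

\begin{lemma}\label{lem:memory}
If a live path $P$ ends in the clause $C$, then $Q_P\subseteq D_C$ and
$U_P=U(\alpha_C)$.
\end{lemma}
\begin{proof}
Let $e\in Q_P$ and let $v\in U_P$ be an end of $e$. By
Lemma~\ref{lem:critical}(c), we can continue $P$ to an axiom while keeping $v$ in
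the region. By~\eqref{eq:axiom}, this axiom contains a literal of $x_e$. Since
$P$ has already queried $e$, the continuation does not query it. So the literal is
not resolved away between the axiom and $C$, and $e\in D_C$.

Now we have $Q_P\subseteq D_C\subseteq D_P$. The set $U_P$ is a component of
$G-D_P$ and all edges leaving it are in $Q_P$, so it is also a component of
$G-D_C$. As $U_P\subseteq U(\alpha_C)$, Lemma~\ref{lem:critical}(a) gives
$U_P=U(\alpha_C)$. \qed
\end{proof}

\subsection{Pruning the Paths at Random}

Call a step of a path \emph{free} if the edge it queries is not a bridge of
$G-D$, where $D$ is the set of edges queried before that step. Free steps are
those that increase the rank, so a path $P$ has exactly $r(D_P)$ of them.

\begin{definition}
For $z\in\{0,1\}^E$, let $\cT_z$ be the set of live paths in which every free
step gives the queried edge $e$ the value $z_e$.
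\end{definition}

The set $\cT_z$ is closed under taking prefixes. We view it as a rooted tree whose
nodes are paths, the children of a node being its one-step extensions
in~$\cT_z$. The root is the path with no steps, and its region is $V$.

\begin{example}
Let $G$ be a triangle on $u,v,w$. If $uv$ is queried first, this step is free, so
the root has one child, whose region is still $\{u,v,w\}$. If that child queries
$vw$, which has become a bridge, it has two children. Their regions are $\{v\}$
and $\{u,w\}$.
\end{example}

\begin{lemma}\label{lem:tree}
There is a $z$ such that $r(Q_P)\le\log S$ for all $P\in\cT_z$.
\end{lemma}
\begin{proof}
Choose $z$ uniformly at random. The free steps of a path query distinct edges, so
a live path $P$ belongs to $\cT_z$ with probability $2^{-r(D_P)}$.

Let $C$ be a node of the refutation in which some live path ends, and let
$P_1,\dots,P_m$ be all such paths. By Lemma~\ref{lem:memory} they all have the
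region $U(\alpha_C)$. Fix a vertex $v$ in it. None of the $P_i$ is a prefix of
another, so any two of them give opposite values to the edge at which they
diverge. Moreover, every $\alpha_{P_i}$ extends $\alpha_C$. Applying
Lemma~\ref{lem:critical}(b) to the $\alpha_{P_i}$ and to $\alpha_C$, we get
\[
  \Pr[\text{some $P_i$ is in }\cT_z]
  \le\sum_{i=1}^m 2^{-r(D_{P_i})}
  =\sum_{i=1}^m p_v(\alpha_{P_i})
  \le p_v(\alpha_C)=2^{-r(D_C)}.
\]
If $r(D_C)>\log S$, this is less than $1/S$. There are at most $S$ nodes $C$, so
for some $z$ all paths $P\in\cT_z$ end in clauses $C$ with $r(D_C)\le\log S$.
Since $Q_P\subseteq D_C$ by Lemma~\ref{lem:memory}, the claim follows. \qed
\end{proof}

\section{From Random Trees to Tree Decompositions}

It remains to place bags on the tree given by Lemma~\ref{lem:tree}. We first
check that a boundary of small rank is small, once the bridges of $G$ are ignored.

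\subsection{Size of the Boundaries}

\begin{lemma}\label{lem:boundary}
For a live path $P$, there are at most $2r(Q_P)$ pairs $(v,e)$ such that
$v\in U_P$, $e\in D_P\cap E(v)$ and $e$ is not a bridge of $G$.
\end{lemma}
\begin{proof}
Let $K_1,\dots,K_t$ be the components of the graph obtained from $G$ by deleting
the vertices of $U_P$. Let $d_i\ge1$ be the number of edges between $K_i$ and
$U_P$, and let $d_0$ be the number of edges of $Q_P$ with both ends in $U_P$. By
Lemma~\ref{lem:critical}(a), the components of $G-Q_P$ are $U_P,K_1,\dots,K_t$.
Hence
\[
  r(Q_P)=d_0+\sum_{i=1}^t(d_i-1).
\]
The edges inside $U_P$ account for at most $2d_0$ pairs. If $d_i=1$, the edge to
$K_i$ is a bridge of $G$ and accounts for none. If $d_i\ge2$, the edges to $K_i$
account for at most $d_i\le 2(d_i-1)$ pairs. \qed
\end{proof}

\subsection{Proof of the Main Result}\label{sec:main}

\begin{proof}[of Theorem~\ref{thm:main}]
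Fix $z$ as in Lemma~\ref{lem:tree}. For $P\in\cT_z$, let $D_P^+$ be $D_P$ together
with the pivot of the last clause of $P$, if that clause has one. We give $P$ the
bag
\[
  B_P:=\{v\in U_P\mid \text{$v$ is an end of an edge of $G^\circ$ that lies in $D_P^+$}\}.
\]
The pivot contributes at most two vertices, so $|B_P|\le 2\log S+2$ by
Lemmas~\ref{lem:tree} and~\ref{lem:boundary}. We claim that these bags form a
tree decomposition of $G^\circ$.

Let $v$ be a vertex. Suppose that $P\in\cT_z$ has $v$ in its region and does not
end in an axiom. Then exactly one child of $P$ has $v$ in its region. Indeed, by
Lemma~\ref{lem:critical}(c), if the next step is free then both extensions of $P$
keep $v$, and $z$ selects one of them. If it is not free, then exactly one
extension keeps $v$, and it belongs to $\cT_z$ whatever $z$ is. Regions only
shrink along the tree, so the nodes whose region contains $v$ form a single branch
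$\pi_v$, which leads from the root to a path ending in an axiom. The sets $D_P^+$
grow along $\pi_v$. Thus the nodes whose bag contains $v$ form a final segment of
$\pi_v$, and in particular they are connected.

Now let $e=uv$ be an edge of $G^\circ$. By~\eqref{eq:axiom}, the last node of
$\pi_v$ has queried~$e$, so some node $P$ of $\pi_v$ ends in a clause with pivot
$x_e$. Then $e\notin D_P$, and since $U_P$ is the component of $v$ in $G-D_P$, it
contains $u$ as well. Hence $u,v\in B_P$. Every vertex of $G^\circ$ is an end of
such an edge, so it appears in some bag, and the claim is proved.

By~\eqref{eq:bridges} we conclude that $\tw(G)\le 2\log S+1$, that is,
$S\ge 2^{(\tw(G)-1)/2}$. \qed
\end{proof}

\subsection{Graphs of Large Degree}

The same tree gives a second bound at little extra cost. Let $L(G)$ be the line
graph of $G$, whose vertices are the edges of $G$, adjacent when they share an
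end. Its treewidth is at least $\tw(G)-1$ and can be of order
$\Delta\cdot\tw(G)$~\cite{HarveyW18}.

\begin{theorem}\label{thm:line}
If $G$ is connected and has no bridge, then every regular resolution refutation
of an unsatisfiable formula $T(G,c)$ has length at least $2^{\tw(L(G))/2}$.
\end{theorem}
\begin{proof}
Use the tree of Section~\ref{sec:main}, but let the bag of $P$ consist of the
edges of $D_P^+$ with an end in $U_P$. By Lemmas~\ref{lem:tree}
and~\ref{lem:boundary}, it has at most $2\log S+1$ elements.
By~\eqref{eq:axiom}, all edges at $v$ are in the bag of the last node of $\pi_v$.
For an edge $e=uv$, we saw that the node of $\pi_v$ with pivot $x_e$ also lies on
$\pi_u$. The nodes whose bag contains $e$ are the final segments of $\pi_u$ and
$\pi_v$ that start at this common node, so they are connected. We thus have a
tree decomposition of $L(G)$ of width at most $2\log S$. \qed
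\end{proof}

Two variables of $T(G,c)$ share a clause exactly when they are adjacent in
$L(G)$. Eliminating variables along a tree decomposition of $L(G)$ therefore
yields regular refutations of length
$2^{O(\tw(L(G)))}|V(G)|^{O(1)}$~\cite{RishD00,AlekhnovichR11}, so the exponent in
Theorem~\ref{thm:line} is tight up to a constant factor for all degrees. The
assumption on bridges cannot be dropped: the line graph of a star is complete,
while its Tseitin-formulas are refuted in linear length by unit propagation.

\section{Conclusion}

A regular refutation of length $S$ of a Tseitin-formula contains, after a random
pruning, a tree decomposition of width at most $2\log S+1$. This proves the lower
bound of de Colnet and Mengel with an explicit constant, and without the
dependence on the degree or on the number of vertices.

We close with two questions. The factor $1/2$ in the exponent arises only in
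Lemma~\ref{lem:boundary}, and we do not know whether it can be removed. More
importantly, it was asked in~\cite{deColnetM21} whether a
$2^{\Omega(\tw(G))}$ bound holds for general resolution, and our argument does
not settle this. An irregular refutation can forget a boundary edge and query it
again later, so that Lemma~\ref{lem:memory} fails and regions may grow back. It
would be interesting to find a way of sampling a tree that tolerates this.

\begin{thebibliography}{99}

\bibitem{AlekhnovichR11}
Alekhnovich, M., Razborov, A.: Satisfiability, branch-width and Tseitin
tautologies. Comput. Complex. \textbf{20}(4), 649--678 (2011)

\bibitem{AtseriasBRLNR18}
Atserias, A., Bonacina, I., de Rezende, S.F., Lauria, M., Nordstr\"om, J.,
Razborov, A.: Clique is hard on average for regular resolution. In: STOC 2018.
Full version: arXiv:2012.09476

\bibitem{BeameBI12}
Beame, P., Beck, C., Impagliazzo, R.: Time-space tradeoffs in resolution:
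superpolynomial lower bounds for superlinear space. In: STOC 2012

\bibitem{deColnetM21}
de Colnet, A., Mengel, S.: Characterizing Tseitin-formulas with short regular
resolution refutations. J. Artif. Intell. Res. \textbf{76}, 265--286 (2023).
Preliminary version in SAT 2021, arXiv:2103.09609

\bibitem{GlinskihI17}
Glinskih, L., Itsykson, D.: Satisfiable Tseitin formulas are hard for
nondeterministic read-once branching programs. In: MFCS 2017

\bibitem{Haken85}
Haken, A.: The intractability of resolution. Theor. Comput. Sci. \textbf{39},
297--308 (1985)

\bibitem{HarveyW18}
Harvey, D.J., Wood, D.R.: The treewidth of line graphs. J. Comb. Theory, Ser. B
\textbf{132}, 157--179 (2018). arXiv:1409.6810

\bibitem{ItsyksonRSS19}
Itsykson, D., Riazanov, A., Sagunov, D., Smirnov, P.: Almost tight lower bounds on
regular resolution refutations of Tseitin formulas for all constant-degree graphs.
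ECCC TR19-178 (2019)

\bibitem{ItsyksonRS22}
Itsykson, D., Riazanov, A., Smirnov, P.: Tight bounds for Tseitin formulas. In:
SAT 2022. LIPIcs, vol.~236, pp. 6:1--6:21 (2022)

\bibitem{LovaszNNW95}
Lov\'asz, L., Naor, M., Newman, I., Wigderson, A.: Search problems in the decision
tree model. SIAM J. Discret. Math. \textbf{8}(1), 119--132 (1995)

\bibitem{RishD00}
Rish, I., Dechter, R.: Resolution versus search: two strategies for SAT. J. Autom.
Reason. \textbf{24}, 225--275 (2000)

\bibitem{Tseitin68}
Tseitin, G.S.: On the complexity of derivation in propositional calculus. In:
Studies in Constructive Mathematics and Mathematical Logic, Part II, pp. 115--125
(1968)

\bibitem{Urquhart87}
Urquhart, A.: Hard examples for resolution. J. ACM \textbf{34}(1), 209--219 (1987)

\end{thebibliography}

\end{document}
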